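\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,url}

\def\Rs{\mathbb{R}^3}
\DeclareMathOperator{\conv}{conv}
\newcommand{\tto}{\rightsquigarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{open}[thm]{Open Problem}
\newtheorem*{agt}{Theorem AGT}

\title{Tailoring Convex Polyhedra by Sliding a Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Rourke and V\^{\i}lcu proved that a convex polyhedron can be turned into any convex polyhedron inside it by finitely many \emph{tailorings}, each of which removes a digon around one vertex and closes the hole. We give a short, elementary proof. We push one vertex at a time along a line segment and realize each sufficiently small move by thin digons. The digons are found by inserting them into the smaller surface, which makes their sides shortest paths automatically. The proof uses no cut loci, no star-unfoldings, no arm lemma, and no partition into domes and pyramids.
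\end{abstract}

\section{Introduction}

By a \emph{convex polyhedron} we mean the convex hull of finitely many non-collinear points of $\Rs$, and also the surface of that hull. The surface of a flat hull is a doubly-covered polygon. A \emph{geodesic segment} is a shortest path on the surface, and a \emph{digon} is a disk bounded by two geodesic segments with the same endpoints. A \emph{tailoring} removes a digon whose interior contains exactly one vertex, and glues the two sides of the hole to each other. The endpoints of the digon may be vertices.

We write $P\tto Q$ if finitely many tailorings, possibly none, turn $P$ into a surface isometric to $Q$. This relation is transitive. Our subject is the main theorem of O'Rourke and V\^{\i}lcu's monograph \cite[Thm.~4.6]{OV21}, which first appeared in \cite{OV20}.

\begin{thm}[O'Rourke and V\^{\i}lcu]\label{thm:main}
If $Q\subset P$ are convex polyhedra, then $P\tto Q$. In particular, tailoring can follow, slice by slice, any sculpting of $P$ by planes, and it can produce any homothet of a given convex polyhedron that fits inside $P$.
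\end{thm}

\noindent The boundaries of $P$ and $Q$ may touch, and either polyhedron may be flat.

\subsection{Alexandrov's Gluing Theorem}

Call a sphere glued from finitely many planar polygons \emph{convex} if the total angle at each of its points is at most $2\pi$. Its \emph{vertices} are the points where the angle is smaller.

\begin{agt}[{\cite[p.~100]{Ale}}]
Every such convex sphere is isometric to the surface of a convex polyhedron, possibly flat, and this polyhedron is unique up to congruence.
\end{agt}

This theorem is part of the meaning of Theorem~\ref{thm:main}: it lets us regard a tailored surface as a polyhedron. We make no other use of it.

\subsection{Summary of the Proof}

The proof in \cite{OV21}, outlined in \cite{OV24}, is the only earlier one we know. It splits each slice into ``g-domes,'' and each g-dome into pyramids by a double induction. It then shows that each pyramid has room for the necessary digons, using cut loci and an extension of Cauchy's Arm Lemma.

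We keep one idea from that proof \cite[Lem.~4.2]{OV21}: correct the angles at the neighbors of a vertex one at a time, one digon each, and recognize the outcome by rigidity. We make two changes.
\begin{itemize}
\item We work backward, inserting digons into the smaller surface. Then there is no need to find room for them (Lemma~\ref{lem:insert}).
\item We move a vertex continuously instead of slicing. Then only arbitrarily small moves have to be realized (Lemmas~\ref{lem:small} and~\ref{lem:low}), and the solid need not be partitioned.
\end{itemize}
The reductions run as follows:
\[
Q\subset P\;\to\;\text{one extra vertex}\;\to\;\text{small moves}\;\to\;\text{digon insertions}.
\]

\section{Preliminaries}

\subsection{Inserting a Digon}

Let $\gamma$ be a geodesic segment from $x$ to $y$ on a polyhedral sphere $S$, and let $\Delta=xyz$ be a planar triangle whose base $xy$ is as long as $\gamma$. Glue two copies of $\Delta$ along $xz$ and $yz$, slit $S$ along $\gamma$, and sew the two bases to the two banks of the slit. We say that the resulting sphere $S'$ is obtained by \emph{inserting $\Delta$ along $\gamma$}. This is the surgery behind Alexandrov's vertex-merging \cite[p.~240]{Ale}; see also \cite{Thu} and the partial merging of \cite[Ch.~16]{OV21}.

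\begin{lm}[Insertion]\label{lem:insert}
If $S'$ is convex, then one tailoring turns $S'$ into $S$.
\end{lm}

\begin{proof}
Project each copy of $\Delta$ onto its base by the nearest-point map, and close the slit. This map $S'\to S$ lengthens no path. So every path from $x$ to $y$ on $S'$ is at least as long as $\gamma$, and the two bases are geodesic segments. They bound a digon whose only interior vertex is $z$, and tailoring it restores $S$.
\end{proof}

\subsection{Fans and Their Rigidity}

We will alter a surface only inside a disk made of triangles around one point.

\paragraph{Notation.}
\begin{itemize}
\item $\Gamma=x_1\ldots x_k$ is a simple closed polygon of edges of $Q$, with indices modulo $k$. $R$ is one of the two disks into which $\Gamma$ divides the surface of $Q$.
\item A \emph{fan} $F$ is an abstract disk glued from $k$ nondegenerate triangles $yx_ix_{i+1}$ whose bases have the lengths of the edges of $\Gamma$. Its \emph{apex} is $y$ and its \emph{spokes} are the edges $yx_i$. The spoke lengths $r_1,\ldots,r_k$ determine $F$, and closeness of fans refers to these lengths.
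\item $\theta_i=\theta_i(F)$ is the total angle of $F$ at $x_i$, and $\omega=\omega(F)$ is $2\pi$ minus the total angle at $y$. Summing the angles of the triangles gives $\omega=\sum_i\theta_i-(k-2)\pi$.
\item $R\cup F$ is the sphere obtained by gluing $F$ to $R$ along $\Gamma$. The fan is \emph{taut} if all its spokes are geodesic segments of $R\cup F$.
\item $F(v)$ is the fan of the triangles $vx_ix_{i+1}$, for a point $v\in\Rs$ on none of the lines $x_ix_{i+1}$.
\end{itemize}

Every $F(v)$ is taut, because the natural map $R\cup F(v)\to\Rs$ preserves the lengths of paths and sends the spokes to straight segments.

A fan with $\omega>0$ can be cut along a spoke $yx_i$ and laid flat, as in \cite[Sec.~5.2]{OV21}. In this \emph{layout at $x_i$}, the bases form a chain $x_i',x_{i+1},\ldots,x_{i-1},x_i''$ running counterclockwise about $y$, and a gap of angle $\omega$ separates $yx_i''$ from $yx_i'$. See Fig.~\ref{fig:slide}(a). The next lemma stands in for the rigidity theorem \cite[Thm.~2.9]{OV21}; compare also the uniqueness of cones in \cite{OV14}.

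\begin{lm}[Rigidity]\label{lem:rigid}
A fan with $\omega>0$ is determined by $\theta_1,\ldots,\theta_k$.
\end{lm}

\begin{proof}
These angles determine $\omega$, and they determine the chain of the layout at $x_1$ up to a rigid motion. As $0<\omega<2\pi$, exactly one counterclockwise rotation through $\omega$ takes $x_1''$ to $x_1'$. Its center is $y$.
\end{proof}

\subsection{Sliding the Apex}

Let $F$ be a fan with $\omega>0$, and let $0\le\delta<2\pi-\omega$. In the layout at $x_i$, take the point $z$ on the ray bisecting the gap for which $\angle yx_i'z=\delta/2$. By the law of sines,
\begin{equation}\label{eq:slide}
|yz|=r_i\,\frac{\sin(\delta/2)}{\sin((\omega+\delta)/2)}\,.
\end{equation}
We call the move from $y$ to $z$ the \emph{slide by $\delta$ at $x_i$}. It is \emph{legal} if $z$, like $y$, lies strictly to the left of the line through each edge of the chain.

\begin{figure}[htbp]
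\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\fill[gray!35] (0,0)--(1.732,1)--(0.732,0)--(1.732,-1)--cycle;
\draw[thick] (1.732,1) node[right]{$x_1'$}--(-0.4,1.8) node[above]{$x_2$}
 --(-2.2,0.2) node[left]{$x_3$}--(-0.7,-1.7) node[below]{$x_4$}
 --(1.732,-1) node[right]{$x_1''$};
\draw (1.732,1)--(0,0)--(1.732,-1) (-0.4,1.8)--(0,0)--(-0.7,-1.7)
 (-2.2,0.2)--(0,0)--(0.732,0) (1.732,1)--(0.732,0)--(1.732,-1);
\node at (-0.3,0.25){$y$}; \node at (1.05,0){$z$}; \node at (-2.2,-1.7){(a)};
\end{scope}
\begin{scope}[xshift=6cm]
\draw[thick] (1.732,1) node[right]{$x_1'$}--(-0.4,1.8) node[above]{$x_2$}
 --(-2.2,0.2) node[left]{$x_3$}--(-0.7,-1.7) node[below]{$x_4$}
 --(1.732,-1) node[right]{$x_1''$};
\draw (1.732,1)--(0.732,0)--(1.732,-1) (-0.4,1.8)--(0.732,0)--(-0.7,-1.7)
 (-2.2,0.2)--(0.732,0);
\node at (1.05,0){$z$}; \node at (-2.2,-1.7){(b)};
\end{scope}
\end{tikzpicture}
\caption{(a)~The layout of $F$ at $x_1$, with the inserted triangles shaded. (b)~The same polygon, viewed as the layout of $F'$.}
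\label{fig:slide}
\end{figure}

\begin{lm}[Slide]\label{lem:slide}
After a legal slide, the triangles joining $z$ to the chain form a fan $F'$, in which $\theta_i$ has grown by $\delta$ and the other $\theta_j$ are unchanged. If $F$ is taut and $R\cup F'$ is convex, then $R\cup F'\tto R\cup F$.
\end{lm}

\begin{proof}
We may assume $\delta>0$. Add the congruent triangles $x_i'yz$ and $x_i''yz$ to the layout. The result is a simple polygon. Its corner $z$ lies in the closed inner half-plane of every side, and so sees the whole polygon. Hence the triangles joining $z$ to the chain tile it, and gluing $zx_i'$ to $zx_i''$ gives a fan with the stated angles. By construction, $R\cup F'$ is obtained from $R\cup F$ by inserting $x_i'yz$ along the spoke $x_iy$. Apply Lemma~\ref{lem:insert}.
\end{proof}

To slide repeatedly, we need tautness to survive small changes.

\begin{lm}[Tautness]\label{lem:taut}
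Suppose that $v\in\Rs$ satisfies
\begin{equation}\label{eq:star}
\text{for each $i$, the segment $vx_i$ meets $\Gamma$ only at $x_i$.}\tag{$*$}
\end{equation}
Then every fan $F$ sufficiently close to $F(v)$ is taut.
\end{lm}

\begin{proof}
Let $\gamma$ be a path on $R\cup F$ from $y$ to $x_i$ of length at most $r_i$, and let $p$ be its first point on $\Gamma$. Map $R\cup F$ to $\Rs$ by fixing $R$ and sending each triangle $yx_jx_{j+1}$ affinely to $vx_jx_{j+1}$. As $F\to F(v)$, this map stretches lengths by a factor of at most $1+o(1)$, so
\[
|vp|+|px_i|\le|vx_i|+o(1).
\]
By \eqref{eq:star} and the compactness of $\Gamma$, this forces $p\to x_i$, uniformly in $\gamma$.

So for $F$ close to $F(v)$, the points $y$, $p$, $x_i$ lie in one triangle $T$ of $F$. The part of $\gamma$ before $p$ stays in $F$, a piece of a cone with apex $y$, so it is at least as long as the segment $yp$ in $T$. The part after $p$ is at least as long as the segment $px_i$ in $T$, because a ball of fixed radius about $x_i$ is a piece of a cone with apex $x_i$, and $p$ lies in that ball. By the triangle inequality in $T$, the length of $\gamma$ is at least $r_i$.
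\end{proof}

\section{Small Moves $\to$ Tailoring}

There are two kinds of small move. A vertex may shift slightly, or it may sink into a face and disappear.

\subsection{Shifting a Vertex}

\begin{lm}[Small Shift]\label{lem:small}
Let $v$ satisfy \eqref{eq:star}, with $\omega(F(v))>0$. Let $F$ and $G$ be fans sufficiently close to $F(v)$, such that $R\cup G$ is convex and $\theta_i(F)\le\theta_i(G)$ for all $i$. Then $R\cup G\tto R\cup F$.
\end{lm}

\begin{proof}
Put $\delta_i=\theta_i(G)-\theta_i(F)$ and $F_0=F$. For $i=1,\ldots,k$, obtain $F_i$ from $F_{i-1}$ by sliding by $\delta_i$ at $x_i$. As $F$ and $G$ tend to $F(v)$, each $\delta_i$ tends to $0$. If $F_{i-1}\to F(v)$, then the denominator in \eqref{eq:slide} has a positive limit, so $|yz|\to0$. Hence the $i$-th slide is eventually legal, and $F_i\to F(v)$.

By induction and Lemma~\ref{lem:taut}, all the $F_i$ exist and are taut once $F$ and $G$ are close enough to $F(v)$. Each $R\cup F_i$ is convex, because $\omega(F_i)>0$ and $\theta_j(F_i)\le\theta_j(G)$ for all $j$. So Lemma~\ref{lem:slide} gives $R\cup F_k\tto R\cup F$, and Lemma~\ref{lem:rigid} gives $F_k=G$.
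\end{proof}

\subsection{Pyramid Case}

When the vertex is about to disappear, $\omega$ is as small as the $\delta_i$ and the slides are no longer short. The same procedure still works, because the apex follows a sequence of centers of mass of the corners of the face.

\begin{lm}[Low Pyramid]\label{lem:low}
Let $v_0$ be interior to a face $X$ of $Q$, let $v$ lie strictly on the outer side of the plane of $X$, and put $v_t=v_0+t(v-v_0)$. Then $\conv(Q\cup\{v_t\})\tto Q$ for all sufficiently small $t>0$.
\end{lm}

\begin{proof}
Let $\Gamma=\partial X$, and let $R$ be the rest of the surface of $Q$. For small $t$, the surface of $\conv(Q\cup\{v_t\})$ is $R\cup F(v_t)$. Let $\delta_i=\theta_i(F(v_t))-\theta_i(F(v_0))$. All limits below are taken as $t\to0$.

\emph{The angles.} The edge $x_iv_t$ makes an angle $\varphi$ with the plane of $X$, and $\varphi/t$ has a positive limit. Its orthogonal projection divides the angle of $X$ at $x_i$ into parts $\alpha$ and $\beta$, which have positive limits. The face angle above $\alpha$ is
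\[
\arccos(\cos\alpha\cos\varphi)=\alpha+\tfrac12\varphi^2\cot\alpha+O(\varphi^4),
\]
and likewise for $\beta$. The sum $\alpha+\beta$ is a constant less than $\pi$, so $\cot\alpha+\cot\beta$ has a positive limit. Therefore $\delta_i/t^2\to c_i$ for some $c_i>0$. Define
\[
o_j=\frac{c_1x_1+\cdots+c_jx_j}{c_1+\cdots+c_j}\,.
\]
The point $o_2$ is interior to the edge $x_1x_2$, and $o_3,\ldots,o_k$ are interior to $X$.

\emph{The first digon.} In the plane of $X$, and outside $X$, draw the triangle $\Delta=x_1x_2u$ with angles $\delta_1/2$ at $x_1$ and $\delta_2/2$ at $x_2$. By the law of sines, $u\to o_2$. Insert $\Delta$ into $Q$ along the edge $x_1x_2$. For small $t$ the polygon $X\cup\Delta$ is convex. Triangulated from $u$, it forms with the second copy of $\Delta$ the taut fan $F_2=F(u)$. So the new surface is $R\cup F_2$, and the angles at $x_1$ and $x_2$ have grown by $\delta_1$ and $\delta_2$.

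\emph{The other digons.} For $j=3,\ldots,k$, obtain $F_j$ from $F_{j-1}$ by sliding by $\delta_j$ at $x_j$. Suppose that the spoke lengths of $F_{j-1}$ tend to the distances $|o_{j-1}x_i|$, as they do for $j=3$. Then its layout at $x_j$, suitably placed, converges to $X$, with $y\to o_{j-1}$ and $x_j',x_j''\to x_j$. Here $\omega=\delta_1+\cdots+\delta_{j-1}$, so $\angle x_j'yz=\omega/2\to0$, and \eqref{eq:slide} gives
\[
z\;\to\;o_{j-1}+\frac{c_j}{c_1+\cdots+c_j}\,(x_j-o_{j-1})=o_j .
\]
Since $o_j$ is interior to $X$, the slide is legal for small $t$, and $F_j\to F(o_j)$. This continues the induction. Also $o_j$ satisfies \eqref{eq:star}, so $F_j$ is taut for small $t$ by Lemma~\ref{lem:taut}.

As in the previous proof, each $R\cup F_j$ is convex, and $F_k=F(v_t)$ by Lemma~\ref{lem:rigid}. Lemmas~\ref{lem:slide} and~\ref{lem:insert} now give $R\cup F(v_t)\tto R\cup F_2\tto Q$.
\end{proof}

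\section{General Case}

We first chain small moves together to remove one vertex. The viewpoint comes from incremental convex hulls \cite[Ch.~11]{BCKO} and from the line shellings of Bruggesser and Mani \cite{BM}.

\begin{lm}[One Vertex]\label{lem:one}
If $Q$ is a convex polyhedron and $\conv(Q\cup\{v\})$ is not flat, then $\conv(Q\cup\{v\})\tto Q$.
\end{lm}

\begin{proof}
We may assume $v\notin Q$. Choose a face $X$ with $v$ strictly on the outer side of its plane, and a point $v_0$ interior to $X$. For $0\le t\le1$ put
\[
v_t=v_0+t(v-v_0),\qquad P_t=\conv(Q\cup\{v_t\}).
\]
Then $P_0=Q$, and $P_s\subset P_t$ for $s<t$. Divide $[0,1]$ at the finitely many times when $v_t$ lies in the plane of a face of $Q$, and let $[a,b]$ be one of the pieces.

\emph{The surface is $R\cup F(v_t)$.} For $a<t<b$, the same faces of $Q$ are visible from $v_t$. The hidden faces form a disk $R$ bounded by the horizon $\Gamma=x_1\ldots x_k$, and the surface of $P_t$ is tiled by $R$ and the triangles $vx_ix_{i+1}$ with $v$ replaced by $v_t$.

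This tiling persists at $t=a$ and $t=b$. For flat $Q$ that is clear, as $P_t$ is a pyramid over $X$ for $t>0$. Otherwise, take a point $o$ of the line $vv_0$ interior to $Q$. Central projection from $o$ maps each triangle $v_tx_ix_{i+1}$ bijectively onto a spherical triangle that does not depend on $t$. So at $t=a,b$ the tiles neither degenerate nor overlap, and they still cover every direction from $o$. By continuity they lie on the surface of $P_t$. In particular, $v_t$ satisfies \eqref{eq:star} throughout $[a,b]$.

\emph{The angles are monotone.} For $a<t<b$, the total angle of $P_t$ at $x_i$ is the perimeter of the convex spherical polygon of directions leading from $x_i$ into $P_t$. These polygons grow with $t$. So do their perimeters, since cutting a convex spherical polygon along a great circle replaces part of its boundary by a shortest arc. The angle contributed by $R$ is fixed. Hence $\theta_i(F(v_t))$ is nondecreasing on $(a,b)$, and by continuity on $[a,b]$.

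\emph{Finitely many moves suffice.} For $t>0$, the point $v_t$ is a vertex of $P_t$, so $\omega(F(v_t))>0$. Apply Lemma~\ref{lem:small} on each side of $t$ if $t>0$, and Lemma~\ref{lem:low} if $t=0$. We find that every $t\in[0,1]$ has a neighborhood in $[0,1]$ whose points $s$ satisfy
\begin{equation}\label{eq:local}
P_t\tto P_s\ \text{ if } s\le t,\qquad P_s\tto P_t\ \text{ if } s\ge t.
\end{equation}
Take $t=\sup\{s\in[0,1]:P_s\tto Q\}$. The first half of \eqref{eq:local} gives $P_t\tto Q$. The second half then forces $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $P$ is not flat. List its vertices as $p_1,\ldots,p_n$, choosing $p_1$ off the plane of $Q$ if $Q$ is flat, and put $Q_j=\conv(Q\cup\{p_1,\ldots,p_j\})$. By Lemma~\ref{lem:one},
\[
P=Q_n\tto Q_{n-1}\tto\cdots\tto Q_0=Q.
\]

If $P$ is flat, cut it down to $Q$ along the lines through the edges of $Q$. Each piece cut off is a convex polygon. Triangulate it from one end of the cut and remove the triangles in order. Each removal cuts off one corner along a chord. The two copies of that chord bound a digon around the corner, so the removal is a tailoring.

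To follow a given sculpting, apply what we have proved to each slice in turn. To reach a homothet inside $P$, take that homothet as $Q$.
\end{proof}

\section{Conclusions and an Open Problem}

Each digon above is an explicit doubled triangle, but the number of small moves comes from a compactness argument. O'Rourke and V\^{\i}lcu also give a separate result, an $O(n^4)$ bound for their construction on polyhedra with at most $n$ vertices \cite[Thm.~6.2]{OV21}; the note \cite{OV24} states the two results together. We have not reproved that bound.

\begin{open}
Can the path of $v_t$ and the slides in Lemma~\ref{lem:one} be chosen so that the number of slides is polynomial in the number of vertices of $Q$?
\end{open}

\end{document}
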